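\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\Jb}{\overline J}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\dv}{\mathsf{div}\,}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Semistable Resolutions of Abel Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $C\to B$ a regular smoothing of a nodal curve and $\theta$ a generic stability condition, the Abel map $C^d\dashrightarrow \Jb^\theta$ is shown to extend, in every degree $d$, to a small resolution of $C^d$ with reduced normal crossings special fiber. Its normalized graph is identified with the normalized blowup of an explicit Weil divisor. Small semistable resolutions are also constructed for the Abel map of the Hilbert scheme and for the tensor product of compactified Jacobians.
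\end{abstract}

\maketitle

\section{Introduction}

The degree $d$ Abel map of a smooth projective curve is the map
$$
(Q_1,\dots,Q_d)\mapsto L(-Q_1-\cdots-Q_d)
$$
from its $d$-th power to its Picard scheme, for a fixed line bundle $L$. Its fibers record the complete linear series of degree $d$, so its degenerations give a way to study limits of linear series \cite{EO}.

The usual setting for such degenerations is the following. Let $B$ be the spectrum of a complete discrete valuation ring $R$, with uniformizer $t$ and algebraically closed residue field $k$. We make no assumption on the characteristics. Let $C\to B$ be a \emph{regular smoothing}: a flat projective family of connected curves with regular total space, smooth generic fiber and nodal special fiber $C_0$. A generic stability condition $\theta$ determines a compactified Jacobian $\Jb^\theta$, proper over $B$ \cite{OS,Est}. All of Esteves' spaces of quasistable sheaves are of this form. For a line bundle $L$ on $C$ of degree $d+\deg\theta$, the Abel map of the generic fiber is a rational map
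$$
\ab\colon C^d=C\times_B\cdots\times_BC\dashrightarrow\Jb^\theta .
$$

For $d\ge 2$ the source is singular, and the map is usually not defined everywhere. A sufficiently fine toroidal blowup repairs both defects, but it adds components to the special fiber, possibly with multiplicities. The \emph{Abel map problem}, in the form studied in \cite{CEP,ACP,AAP}, is to repair them without adding any component, and to determine what has to be blown up.

The problem has been treated case by case. Abel maps were constructed for irreducible curves in \cite{AK}, in degree one in \cite{CE,CCE,AAP}, in degree two in \cite{CEP,Pac,AAP2}, for curves of compact type in \cite{CP}, and for curves with two components in \cite{ACP}. For circular curves with the trivial polarization, see the introduction of \cite{AAP}. The result closest to ours is that of Abreu, Andria and Pacini \cite{AAP}. Near a tuple of nodes, $C^d$ is the toric scheme of a cube. They prove, for curves with smooth components, that a unimodular triangulation of this cube resolves $\ab$ locally, provided it is compatible with the tropical Abel map. The general problem is left open there. To our knowledge it has remained open in every degree $d\ge3$, even locally. The resolutions of the universal Abel--Jacobi section in \cite{AP2,HMPPS} do not answer it, since they introduce exceptional divisors.

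In this paper we solve the problem for all nodal curves, degrees and stability conditions. By a \emph{small modification} we mean a proper birational morphism of algebraic spaces which is an isomorphism on generic fibers and whose exceptional locus has codimension at least two. A space over $B$ is \emph{semistable} if it is regular and its special fiber is a reduced normal crossings divisor.

\begin{theorem}\label{thm:main}
There is a small modification $\widetilde{C^d}\to C^d$, with $\widetilde{C^d}$ semistable, on which $\ab$ extends to a morphism.
\end{theorem}

No base change is needed. The center of the minimal blowup can also be written down. Let $C_v$, $v\in V$, be the components of $C_0$. For $\mathbf v=(v_1,\dots,v_d)\in V^d$, let $C_{\mathbf v}=C_{v_1}\times\cdots\times C_{v_d}$, and let $D_{\mathbf v}$ be the multidegree of $L(-\sum Q_i)$ at a general point of $C_{\mathbf v}$. Put
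$$
c(\mathbf v)=\max_{T}\Big(\tfrac12\,T\cdot T-\sum_{v\in V}\alpha_v\big(D_{\mathbf v}(v)-\theta(v)\big)\Big)\in\QQ_{\ge0},
$$
where $T=\sum\alpha_vC_v$ ranges through the divisors of $C$ supported on $C_0$. With $\Delta_{ij}$ the diagonals, define the $\QQ$-Weil divisor
$$
\Theta=\sum_{i<j}\Delta_{ij}+\sum_{\mathbf v\in V^d}c(\mathbf v)\,C_{\mathbf v}.
$$
We call the normalization of the closure of the graph of a rational map its \emph{normalized graph}.

\begin{theorem}\label{thm:blowup}
The normalized graph $\widehat{C^d}$ of $\ab$ is small over $C^d$. It is the normalized blowup of $N\Theta$, for any sufficiently divisible $N>0$.

If the components of $C_0$ are smooth, then the successive normalized blowups of $\widehat{C^d}$ along the strict transforms of all the $C_{\mathbf v}$, in any order, produce a semistable scheme which is small and projective over $C^d$.
\end{theorem}

In particular $\ab$ is already a morphism on $C^d$ if and only if $\Theta$ is $\QQ$-Cartier. When $C_0$ has singular components, we do not claim that the resolution of Theorem \ref{thm:main} is projective.

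Theorem \ref{thm:main} is the case $X_j=\Hilb^1(C/B)=C$ of a more general statement.

\begin{theorem}\label{thm:general}
Let $X=X_1\times_B\cdots\times_BX_m$. Suppose each $X_j$ is either a relative Hilbert scheme of points of $C$, with universal ideal $\cI_j$, or a compactified Jacobian $\Jb^{\theta_j}$, with universal sheaf $\cI_j$. For any signs and any $L$ of the appropriate degree, let $\ab\colon X\dashrightarrow\Jb^\theta$ be defined on the generic fiber by
$$
L\otimes\cI_1^{\pm1}\otimes\cdots\otimes\cI_m^{\pm1}.
$$
Then the normalized graph $\widehat X$ of $\ab$ is small over $X$, and it has a small modification $\widetilde X$ which is semistable.
\end{theorem}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Every symmetric power of the generic fiber of $C$ has a proper semistable model over $B$ on which the Abel map to $\Jb^\theta$ is a morphism.
\item The tensor product $\Jb^{\theta_1}\times_B\Jb^{\theta_2}\dashrightarrow\Jb^\theta$ is resolved by a small semistable modification.
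\item Any two compactified Jacobians $\Jb^\theta,\Jb^{\theta'}$ of the same degree have a common small semistable modification.
\end{enumerate}
\end{corollary}

The construction is short. A point of the cube determines a tropical divisor, and a unique normalized piecewise linear function twists this divisor to a stable one. We subdivide the cube according to the \emph{cyclic order, in $\RR/\ZZ$,} of the values of this function and of a few auxiliary partial sums. The gaps between consecutive values add up to $1$, and this relation becomes the equation $z_0\cdots z_r=t$.

Subdividing by the order of the values of a piecewise linear function is a technique of Marcus and Wise \cite{MW}. Molcho \cite{Mol} showed that, combined with a stability condition and a root construction, it gives smooth resolutions of the Abel--Jacobi section over $\overline{\mathcal M}_{g,n}$. Here the values are ordered modulo $\ZZ$, and neither roots nor new divisors appear. The passage to partial sums is the one Stanley used to triangulate hypersimplices \cite{Sta}; see also \cite{LP}.

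\section{Stable Flows}

\subsection{Divisors and Flows}
Let $\Gamma$ be a connected graph, with vertices $V$ and edges $E$. Loops are allowed. We fix a vertex $v_0$, and orient each edge $e$, from $e^-$ to $e^+$. A \emph{divisor} is an element of $\ZZ^V$, and a \emph{flow} is an element of $\RR^E$. For a flow $h$ and a function $\alpha\in\RR^V$ we write
$$
\dv h=\sum_{e}h_e\,(e^+-e^-),\qquad (\nabla\alpha)_e=\alpha_{e^+}-\alpha_{e^-}.
$$
These operators are adjoint for the standard inner products. For $W\subset V$ and $D\in\RR^V$ we put $D(W)=\sum_{v\in W}D(v)$. An edge \emph{enters} $W$ if $e^+\in W$ and $e^-\notin W$, and \emph{leaves} $W$ if it enters the complement. We let $k_W$ be the number of edges that enter or leave $W$. We call $W$ \emph{proper} if $W\neq\emptyset,V$.

\subsection{Stability}
A \emph{stability condition} is an element $\theta\in\QQ^V$ whose degree $\theta(V)$ is an integer. It is \emph{generic} if $\theta(W)-k_W/2\notin\ZZ$ for all proper $W$. Fix a generic $\theta$, and a divisor $D$ of the same degree.

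\begin{definition}
For a flow $h$ and $W\subset V$, let
$$
\beta_h(W)=D(W)+\sum_{e\text{ enters }W}\lfloor h_e\rfloor-\sum_{e\text{ leaves }W}\lceil h_e\rceil-\theta(W)+\frac{k_W}2 .
$$
The flow $h$ is \emph{stable} if $\beta_h(W)>0$ for all proper $W$.
\end{definition}

By genericity, $\beta_h(W)\neq0$ for proper $W$. The \emph{box} of $h$ is $\prod_e[\lfloor h_e\rfloor,\lceil h_e\rceil]\subset\RR^E$. A \emph{stable box} is the box of a stable flow.

\begin{lemma}\label{lem:box}
Let $h$ be stable. Then every flow in its box is stable, and the edges with $h_e\in\ZZ$ form a connected spanning subgraph of $\Gamma$.
\end{lemma}

\begin{proof}
If $h'$ lies in the box of $h$, then $\lfloor h'_e\rfloor\ge\lfloor h_e\rfloor$ and $\lceil h'_e\rceil\le\lceil h_e\rceil$, so $\beta_{h'}\ge\beta_h$. For proper $W$, the positive number $\beta_h(W)+\beta_h(V\setminus W)$ counts the edges between $W$ and its complement on which $h$ is an integer.
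\end{proof}

\subsection{Energy}
Let $q\colon\RR\to\RR$ be the convex function which equals $n^2/2$ at each integer $n$ and is affine on each $[n,n+1]$. Its right and left derivatives at $x$ are $\lfloor x\rfloor+\frac12$ and $\lceil x\rceil-\frac12$. The \emph{energy} of a flow $f$ and a function $\alpha\in\RR^V$ is
$$
\cE(f,\alpha)=\sum_{e}q\big(f_e+(\nabla\alpha)_e\big)+\langle D-\theta,\alpha\rangle .
$$
It is jointly convex, and does not change when a constant is added to $\alpha$.

The existence and uniqueness in the next lemma are a form of the known decomposition of the tropical Jacobian by stable divisors \cite{OS,AP1,CPS}. We need the variational description, so we include the argument, which is a standard one in discrete convex analysis \cite{Mur}.

\begin{lemma}\label{lem:energy}
For each flow $f$ there is a unique $\alpha\in\RR^V$ with $\alpha_{v_0}=0$ such that $f+\nabla\alpha$ is stable. It is the unique minimizer of $\cE(f,\cdot)$ with $\alpha_{v_0}=0$.
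\end{lemma}

\begin{proof}
As $\Gamma$ is connected, $\cE(f,\cdot)$ grows quadratically on $\{\alpha_{v_0}=0\}$, so it has a minimizer.

Take any $\alpha$, and put $h=f+\nabla\alpha$. The one-sided derivative of $\cE(f,\cdot)$ at $\alpha$ in the direction of an indicator function $1_W$ is $\beta_h(W)$. Up to a constant, any $\gamma\in\RR^V$ can be written as $\sum c_r1_{W_r}$, with $c_r>0$ and the $W_r$ proper and nested. On a given edge, no two of the $\nabla1_{W_r}$ have opposite signs. The derivative in the direction $\gamma$ is therefore $\sum c_r\beta_h(W_r)$.

If $\alpha$ is a minimizer, the $\beta_h(W)$ are non-negative, hence positive for proper $W$. Conversely, if $h$ is stable, the derivative is positive in every non-constant direction. By convexity, $\alpha$ is then the only minimizer up to constants.
\end{proof}

We write $\alpha(f)$ for this function, and $h(f)=f+\nabla\alpha(f)$. An affine function is \emph{integral} if all its coefficients, including the constant term, are integers.

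\begin{lemma}\label{lem:integral}
For each stable box $\tau$ there is an integral affine map $\alpha^\tau\colon\RR^E\to\RR^V$ such that $h(f)\in\tau$ if and only if $f+\nabla\alpha^\tau(f)\in\tau$. For such $f$ we have $\alpha(f)=\alpha^\tau(f)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:box}, there is a spanning tree on each edge $e$ of which the factor of $\tau$ is a single integer $n_e$. Define $\alpha^\tau(f)$ by solving $\alpha_{v_0}=0$ and $(\nabla\alpha)_e=n_e-f_e$ along this tree. If $h(f)\in\tau$, then $\alpha(f)$ solves the same equations. If $f+\nabla\alpha^\tau(f)\in\tau$, then this flow is stable, and Lemma \ref{lem:energy} gives $\alpha(f)=\alpha^\tau(f)$.
\end{proof}

\section{Tropical Abel Maps}

\subsection{Cyclic Orderings}

\begin{definition}
An \emph{Abel datum} consists of a divisor $D$ of degree $\theta(V)$ and, for each edge $e$, a finite totally ordered set $I_e$. Its \emph{cube} is $\Box=[0,1]^I$, where $I=\coprod_eI_e$.
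\end{definition}

A point $s\in\Box$ determines the flow
$$
f_e(s)=\sum_{i\in I_e}s_i .
$$
We abbreviate $\alpha(f(s))$ and $h(f(s))$ to $\alpha(s)$ and $h(s)$. We call a lattice polytope $P\subset\Box$ \emph{adapted} if $h(P)$ lies in a stable box. By Lemma \ref{lem:integral}, $\alpha$ and $h$ agree on an adapted polytope with integral affine maps.

To a pair $(s,\alpha)\in\RR^I\times\RR^V$ we attach the vector $\varphi\in\RR^{V\sqcup I}$ given by
$$
\varphi_v=\alpha_v\quad(v\in V),\qquad \varphi_i=\alpha_{e^+}+\sum_{j\in I_e,\ j\le i}s_j\quad(i\in I_e).
$$
We write $\varphi(s)$ for the vector attached to $(s,\alpha(s))$.

\begin{definition}
The \emph{cyclic type} of $s\in\Box$ is the collection of integers $\lfloor\varphi_a(s)-\varphi_b(s)\rfloor$, for all $a,b\in V\sqcup I$.
\end{definition}

The cyclic type records the integer parts of the $\varphi_a(s)$ and the cyclic order of their images in $\RR/\ZZ$, including coincidences.

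\begin{theorem}\label{thm:triangulation}
The loci of constant cyclic type are the relative interiors of the simplices of a unimodular triangulation $\widetilde\Sigma$ of $\Box$. All its simplices are adapted.
\end{theorem}

\begin{proof}
Let $H$ be the space of pairs $(s,\alpha)$ with $\alpha_{v_0}=0$. The map $(s,\alpha)\mapsto\varphi$ is unitriangular, so it identifies $H$ with $\{\varphi_{v_0}=0\}$ and respects lattices. The hyperplanes $\varphi_a-\varphi_b=n$, for $n\in\ZZ$, cut $H$ into the alcove triangulation. Its maximal simplices are the lattice translates of the simplices
$$
\varphi_{a_0}\le\varphi_{a_1}\le\cdots\le\varphi_{a_r}\le\varphi_{a_0}+1,
$$
where $a_0,\dots,a_r$ is an enumeration of $V\sqcup I$. They are unimodular. The relative interiors of their faces are the loci on which all $\lfloor\varphi_a-\varphi_b\rfloor$ are constant.

Each $s_i$ is a difference of two coordinates of $\varphi$. So is each $f_e(s)+(\nabla\alpha)_e$: it equals $\varphi_a-\varphi_{e^-}$, where $a$ is the last element of $I_e$, or $a=e^+$ if $I_e$ is empty. Stability depends only on floors and ceilings. Hence
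$$
G=\{(s,\alpha)\in H: s\in\Box,\ f(s)+\nabla\alpha\text{ is stable}\}
$$
is a union of relatively open simplices of the alcove triangulation. By Lemma \ref{lem:box} it contains their closures, and on each closed simplex of $G$ the flow $f+\nabla\alpha$ stays in one stable box $\tau$.

By Lemma \ref{lem:energy}, the projection $G\to\Box$ is a bijection. It sends vertices to lattice points, so $G$ is a finite complex, and its image is a triangulation of $\Box$ by adapted lattice simplices. Finally, a simplex of $G$ lies in the graph of the integral affine map $\alpha^\tau\circ f$. The projection thus identifies the lattice points of its affine span with those of the affine span of its image. So the image is unimodular.
\end{proof}

The only lattice points of $\Box$ are its vertices, so $\widetilde\Sigma$ has no new vertices.

\subsection{The Coarse Subdivision}
Consider the minimal energy
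$$
\Phi(s)=\min_\alpha\cE(f(s),\alpha).
$$
It is a convex function on $\Box$, since $\cE$ is jointly convex.

\begin{lemma}\label{lem:affine}
The function $\Phi$ is affine on a convex set $K\subset\Box$ if and only if $h(K)$ lies in a stable box.
\end{lemma}

\begin{proof}
If $h(K)$ lies in a stable box, then $\alpha$ and all the $q(h_e)$ are affine on $K$, and so is $\Phi$.

Suppose $\Phi$ is affine on $K$. By joint convexity, a convex combination of minimizers over two points of $K$ is a minimizer over the corresponding convex combination. By uniqueness, $\alpha$ is affine on $K$, and hence so is $h$. The convex functions $q(h_e)$ have an affine sum, so each is affine on $K$. Thus each $h_e(K)$ lies in an interval $[n,n+1]$, with $n\in\ZZ$. Then $h(K)$ lies in the box of $h(s)$, for any $s$ in the relative interior of $K$.
\end{proof}

Let $\widehat\Sigma$ be the subdivision of $\Box$ into the domains of linearity of $\Phi$. Call a lattice polytope $P$ \emph{thin} if each facet $F$ is the zero locus in $P$ of an integral affine function $\ell_F$ with $0\le\ell_F\le1$ on $P$. Faces of thin polytopes are thin.

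\begin{corollary}\label{cor:coarse}
The triangulation $\widetilde\Sigma$ refines $\widehat\Sigma$. The cells of $\widehat\Sigma$ are thin, adapted lattice polytopes. If $P$ is a maximal cell and $F$ is a facet of $P$ not contained in $\partial\Box$, then some $h_e$ is constant on $F$ but not on $P$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:triangulation} and Lemma \ref{lem:affine}. It implies that the cells of $\widehat\Sigma$ are lattice polytopes, and they are adapted by Lemma \ref{lem:affine}. By Lemmas \ref{lem:integral} and \ref{lem:affine}, a maximal cell has the form
$$
P=\{s\in\Box: f(s)+\nabla\alpha^\tau(f(s))\in\tau\}.
$$
As $P$ has full dimension, the equations among these conditions hold identically. So $P$ is cut out by the inequalities $0\le s_i\le1$ and inequalities $n_e\le h_e\le n_e+1$, with $n_e\in\ZZ$ and $h_e$ integral affine. The remaining claims follow.
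\end{proof}

\subsection{Pulling}
To \emph{pull} a vertex $\nu$ of a subdivision is to replace each maximal cell $P$ containing $\nu$ by the pyramids $\conv(\nu,F)$, where $F$ runs through the facets of $P$ not containing $\nu$. The following is the criterion of Ohsugi--Hibi and Sullivant for a polytope to be compressed \cite{OH,Sul}.

\begin{lemma}\label{lem:pull}
Pulling preserves thinness of the cells. Pulling all the vertices of $\widehat\Sigma$, in any order, gives a unimodular triangulation.
\end{lemma}

\begin{proof}
If $\nu\notin F$, then $\ell_F(\nu)=1$. The facets of $\conv(\nu,F)$ are cut out by $\ell_F$ and by functions $\ell_{F'}-\ell_{F'}(\nu)\ell_F$, where $F'$ is another facet of $P$. These take the values $0,1$ on the vertices of the pyramid, so the pyramid is thin. Later pullings subdivide the pyramid as the cone over the corresponding pullings of $F$. By induction on the dimension these triangulate $F$ unimodularly, and the cones are unimodular because $\ell_F(\nu)=1$.
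\end{proof}

\subsection{Specialization}
Let $\Box'$ be the face of $\Box$ on which the coordinates outside a subset $I'\subset I$ have fixed values in $\{0,1\}$. Let $\nu$ be its vertex with $\nu_i=0$ for $i\in I'$. Then $\Box'$ is the cube of the Abel datum
$$
D'=D+\dv f(\nu),\qquad I'_e=I_e\cap I'.
$$

\begin{lemma}\label{lem:faces}
The triangulation $\widetilde\Sigma$ restricts on $\Box'$ to the triangulation $\widetilde\Sigma'$ of this datum.
\end{lemma}

\begin{proof}
On $\Box'$ we have $f=f'+f(\nu)$. A flow $h$ is stable for $D$ exactly when $h-f(\nu)$ is stable for $D'$. Hence $\alpha=\alpha'$ on $\Box'$. Up to integer constants and repetitions, the functions $\varphi_a$ therefore restrict to the functions $\varphi'_a$.
\end{proof}

\section{Algebraizing}

\subsection{Sheaves on Nodal Curves}
From now on $\Gamma$ is the dual graph of $C_0$. To orient it, we order the two branches at each node $e$. We choose \'etale coordinates $x,y$ at $e$, with $xy=t$, so that the branch $x=0$ corresponds to $e^+$ and the branch $y=0$ to $e^-$. The multidegree of $\cO_C(-\sum\alpha_vC_v)$ is $\dv\nabla\alpha$.

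Let $F$ be a torsion-free sheaf of rank one on $C_0$. We write $S(F)\subset E$ for the set of nodes where $F$ is not invertible. We write $D(F)$ for the multidegree of the pullback of $F$ to the normalization of $C_0$, modulo torsion. The restriction $F_W$ of $F$ to the subcurve $\bigcup_{v\in W}C_v$, modulo torsion, has degree
\begin{equation}\label{eq:degree}
\deg F_W=D(F)(W)+\#\{e\in S(F):e^+,e^-\in W\}.
\end{equation}
A sheaf $F$ of degree $\theta(V)$ is \emph{stable} if $\deg F_W>\theta(W)-k_W/2$ for all proper $W$. By a \emph{family} we mean a flat family of torsion-free sheaves of rank one.

We use the following from \cite{OS,Est}. Stability is open in families. Stable sheaves have a fine moduli scheme $\Jb^\theta$, which is proper over $B$ and has projective special fiber. Quasistability with respect to an arbitrary polarization $\mu$ and a component $v_0$ is the same as stability for the generic condition $\mu+\epsilon(|V|v_0-\sum_v v)$, with $\epsilon>0$ small and rational.

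Let $A$ be a complete local noetherian $R$-algebra, and let $u,\bar u\in A$ satisfy $u\bar u=t$. We define $M(u,\bar u)$ to be the module over $A[[x,y]]/(xy-t)$ with generators $g_1,g_2$ and relations
$$
ug_1=xg_2,\qquad yg_1=\bar ug_2 .
$$
It comes from a matrix factorization of $xy-t$, so it is $A$-flat, with torsion-free fibers of rank one. Its non-invertible locus is $x=y=u=\bar u=0$. If $A$ is $R$-flat, sending $g_1,g_2$ to $x,u$ identifies it with the ideal $(x,u)$. If moreover $A$ is normal, the module satisfies $S_2$, and so is reflexive. Its dual is then $M(\bar u,u)$, since $(x,u)(x,\bar u)=x\cdot(x,y,u,\bar u)$.

\begin{lemma}\label{lem:degree}
Suppose $A$ has residue field $k$. Let $\cF$ be a family over $A$ with closed fiber $F$, formally isomorphic to $M(u_e,\bar u_e)$ at each $e\in S(F)$. Let $z$ be a point of $\Spec A/tA$ at which exactly one of $u_e,\bar u_e$ vanishes, for each $e\in S(F)$. Then $\cF_z$ is a line bundle of multidegree
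$$
D(F)+\sum_{u_e(z)=0}e^++\sum_{\bar u_e(z)=0}e^- .
$$
\end{lemma}

\begin{proof}
Pull back to a discrete valuation ring $O$ whose generic point maps to $z$ and whose closed point maps to the closed point. Then pull back to the product of $\Spec O$ with the normalization of a component $C_v$, and divide by torsion. The resulting sheaf $\mathcal G$ is $O$-flat. Its closed fiber, modulo torsion, has degree $D(F)(v)$.

On a branch $x=0$ at $e\in S(F)$, the relations read $u_eg_1=0$ and $yg_1=\bar u_eg_2$. If $\bar u_e=0$ in $O$, then $g_1$ is torsion and $\mathcal G$ is free. If $u_e=0$, then $\mathcal G$ is the ideal $(y,\bar u_e)$, whose closed fiber has torsion of length one. On a branch $y=0$ the roles of $u_e$ and $\bar u_e$ are exchanged. The formula follows because the Euler characteristic of the fibers of $\mathcal G$ is constant.
\end{proof}

\subsection{Local Structure of the Source}
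Consider the non-invertible torsion-free module of rank one over $k[[x,y]]/(xy)$. Its deformation functor, on the fixed smoothing $xy=t$, has hull $R[[u,\bar u]]/(u\bar u-t)$ with versal module $M(u,\bar u)$. This is proved in \cite[\S3]{Fal}; see also \cite[\S3]{CKV}.

Let $(X_j,\cI_j)$ be as in Theorem \ref{thm:general}. At a closed point of the special fiber, with sheaf $F$, the scheme $X_j$ is formally smooth over the product of these deformation functors at the nodes in $S(F)$. For a compactified Jacobian, this holds because the obstruction to gluing local deformations lies in $H^2(C_0,\mathcal End\,F)=0$. For a Hilbert scheme, it holds because $\mathcal Ext^1(F,\cO_{C_0})=0$. Indeed, the inclusion $F\subset\cO_{C_0}$ then lifts along any local deformation of $F$, and the lift has flat cokernel. For explicit equations in this case, see \cite{Ran}.

Dualizing $\cI_j$ only exchanges $u$ and $\bar u$. We may thus replace $\cI_j$ by its dual when its sign is negative, and assume all signs are positive.

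Fix a closed point $p$ of the special fiber of $X$. Let $I_e$ be the set of pairs $(j,e)$ such that $\cI_{j,p}$ is not invertible at $e$, ordered by $j$. By the above, $p$ has an \'etale neighborhood $U$ with a smooth map
$$
U\to U_\Box=\Spec R[u_i,\bar u_i:i\in I]/(u_i\bar u_i-t)
$$
sending $p$ to the origin, such that $\cI_j\cong(x,u_i)$ \'etale locally at $(e,p)$ for each $i=(j,e)\in I$. To pass from formal to \'etale neighborhoods here, note that the divisors $u_i=0$ are unions of branches of the special fiber, so they descend to the henselization. Also, isomorphism of finite modules can be tested after completion.

The branches $Z_\nu$ of the special fiber at $p$ correspond to the vertices $\nu$ of $\Box$, where $\nu_i=1$ if $u_i$ vanishes on $Z_\nu$, and $\nu_i=0$ otherwise. This labeling is intrinsic. Indeed, the presentation of $M(u,\bar u)$ shows that $u_{(j,e)}$ vanishes on a branch $Z$ exactly when the restriction of $\cI_j$ to $\{x=0\}\times Z$ is torsion-free at $(e,p)$. So the $u_i$ are well defined up to units.

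Let $\underline{\deg}\,L$ be the multidegree of $L$, and put
$$
D=\underline{\deg}\,L+\sum_{j}\Big(D(\cI_{j,p})+\sum_{e\in S(\cI_{j,p})}e^-\Big).
$$
We call $(D,(I_e))$ the \emph{Abel datum of $p$}. By Lemma \ref{lem:degree}, the multidegree of $L\otimes\bigotimes_j\cI_j$ at the generic point of $Z_\nu$ is $D+\dv f(\nu)$.

\subsection{Toric Charts}
We recall the toric dictionary over $R$ \cite[Chapter IV]{KKMS}, \cite{Kato}. An integral affine function $\ell=n+\sum n_is_i$ gives the monomial $\chi^\ell=t^n\prod u_i^{n_i}$. For a lattice polytope $P\subset\Box$, the scheme
$$
U_P=\Spec R[\chi^\ell:\ell\ge0\text{ on }P]
$$
is normal. Its special fiber is reduced, with one normal component $Z_\nu$ for each vertex $\nu$ of $P$, and $\chi^\ell$ has order $\ell(\nu)$ along $Z_\nu$. If $P$ is a unimodular simplex of full dimension $r$, then $U_P=\Spec R[z_0,\dots,z_r]/(z_0\cdots z_r-t)$.

For a subdivision $\Sigma$ of $\Box$ into lattice polytopes, the $U_P$ glue to a proper birational map $U_\Sigma\to U_\Box$. The torus orbits in its special fiber correspond to the cells of $\Sigma$. Since $\Sigma$ has no new vertices, the map is a small modification. We put
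$$
Y_\Sigma=U\times_{U_\Box}U_\Sigma .
$$

\subsection{Twisting}
The next result extends the criterion of \cite[Theorem A]{AAP} to the generality we need. We prove it directly.

\begin{theorem}\label{thm:extend}
Suppose the cells of $\Sigma$ are adapted. After shrinking $U$ around $p$, the map $\ab$ extends to $Y_\Sigma$. At a closed point over $p$ in the orbit of a cell $P$, the corresponding sheaf fails to be invertible exactly at the nodes $e$ for which $h_e$ is non-constant on $P$.
\end{theorem}

\begin{proof}
Let $A$ be the completed local ring of $Y_\Sigma$ at such a point. The formation of the closure of the graph commutes with flat base change, and $Y_\Sigma\to U$ is proper. So it suffices to extend $\ab$ to $\Spec A$ for each of these points.

The ring $A$ is a normal domain. Its special fiber is reduced, with one component $Z_\nu$ for each vertex $\nu$ of $P$. The curve $C_A=C\times_B\Spec A$ is normal, and the components of $\{t=0\}$ in it are the $Z_\nu\times C_v$. Since $P$ is adapted, we may regard $\alpha_v$ and $h_e$ as integral affine functions. Define
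$$
T=\sum_{\nu,v}\alpha_v(\nu)\,[Z_\nu\times C_v],\qquad
\cF=\big(L\otimes\cI_1\otimes\cdots\otimes\cI_m\otimes\cO(-T)\big)^{\vee\vee}
$$
on $C_A$. On the generic fiber, $\cF$ is the line bundle defining $\ab$.

We first show that $\cF$ is a family. Near a smooth point of the closed fiber lying on $C_v$, the $\cI_j$ are invertible and $T$ is the divisor of $\chi^{\alpha_v}$. So $\cF$ is invertible there.

At a node $e$ we work in $A[[x,y]]/(xy-t)$. Over each $Z_\nu$ there are two prime divisors: $Z_\nu^+$, on which $x=0$, and $Z_\nu^-$, on which $y=0$. For an integral affine function $\ell$, put $[\ell]=\sum_\nu\ell(\nu)Z_\nu^+$. Then $[1]$ is the divisor of $x$. If $0\le\ell\le1$ on $P$, the ideal $(x,\chi^\ell)$ is reflexive, and comparing orders along prime divisors gives
$$
\cO(-[\ell])=(x,\chi^\ell)\cong M(\chi^\ell,\chi^{1-\ell}).
$$
In particular the reflexive hull of $\bigotimes_j\cI_j$ is isomorphic to $\cO(-[f_e])$. The divisor $T$ is the sum of $[\alpha_{e^+}-\alpha_{e^-}]$ and the divisor of $\chi^{\alpha_{e^-}}$. Let $n_e\in\ZZ$ be the minimum of $h_e$ on $P$. Since $0\le h_e-n_e\le1$ on $P$, we obtain
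$$
\cF\cong\cO(-[h_e])\cong\cO(-[h_e-n_e])\cong M(\chi^{h_e-n_e},\chi^{1+n_e-h_e}).
$$
Thus $\cF$ is a family. Let $F$ be its closed fiber. A monomial $\chi^\ell$ with $\ell\ge0$ on $P$ is a unit of $A$ exactly when $\ell=0$ on $P$. Hence $S(F)$ is the set $S$ of edges for which $h_e$ is non-constant on $P$.

It remains to show that $F$ is stable. Choose a vertex $\nu$ of $P$. We compute the multidegree of $\cF$ at the generic point of $Z_\nu$ in two ways. Lemma \ref{lem:degree}, applied to the $\cI_j$, gives
$$
D+\dv f(\nu)+\dv\nabla\alpha(\nu)=D+\dv h(\nu).
$$
Applied to $\cF$ itself, it gives $D(F)+\sum_{e\in S}e^-+\dv(h(\nu)-n)$. Therefore
$$
D(F)=D+\dv n-\sum_{e\in S}e^- .
$$
Take $s$ in the relative interior of $P$. Then $\lfloor h_e(s)\rfloor=n_e$ for all $e$, while $\lceil h_e(s)\rceil$ equals $n_e+1$ for $e\in S$ and $n_e$ otherwise. By \eqref{eq:degree},
$$
\deg F_W=D(W)+\sum_{e\text{ enters }W}\lfloor h_e(s)\rfloor-\sum_{e\text{ leaves }W}\lceil h_e(s)\rceil .
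$$
So $\deg F_W-\theta(W)+k_W/2=\beta_{h(s)}(W)>0$ for all proper $W$. Thus $\cF$ is a family of stable sheaves, and it defines the required map $\Spec A\to\Jb^\theta$.
\end{proof}

\begin{corollary}\label{cor:graph}
After shrinking $U$ around $p$, the scheme $Y_{\widehat\Sigma}$ is the normalized graph of $\ab$ over $U$.
\end{corollary}

\begin{proof}
The scheme $Y_{\widehat\Sigma}$ is normal, and it maps properly to $U\times_B\Jb^\theta$. It suffices to show that its fiber over $p$ is finite over $\Jb^\theta$.

This fiber is a union of complete toric varieties. Their invariant curves correspond to the cells of codimension one not contained in $\partial\Box$. Such a cell is a facet of a maximal cell, which gives a fixed point on the curve. By Corollary \ref{cor:coarse} and Theorem \ref{thm:extend}, the sheaf at this fixed point is non-invertible at a node where the sheaf at a general point of the curve is invertible. So no invariant curve is contracted. By the toric Kleiman criterion, an ample line bundle on the special fiber of $\Jb^\theta$ pulls back to an ample line bundle on each of these toric varieties. Finiteness follows.
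\end{proof}

\section{Globalizing}

\subsection{The Ordered Resolution}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
Corollary \ref{cor:graph} shows that $\widehat X\to X$ is small. Over each chart $U$, the scheme $Y_{\widetilde\Sigma}$ is a small modification of $Y_{\widehat\Sigma}$. It is semistable, because $\widetilde\Sigma$ is unimodular. We must glue these schemes.

Take $U$ small enough, and let $p'$ be a closed point of its special fiber. The index set at $p'$ is $I'=\{i:u_i(p')=\bar u_i(p')=0\}$. The cube at $p'$ is the face of $\Box$ spanned by the vertices $\nu$ with $p'\in Z_\nu$. The divisor in the Abel datum of a point is the multidegree of $L\otimes\bigotimes_j\cI_j$ along the branch labeled by the origin of its cube. So the Abel datum of $p'$ is the specialization of that of $p$ to this face.

By Lemma \ref{lem:faces}, near $p'$ the scheme $Y_{\widetilde\Sigma}$ is the modification defined by the Abel datum of $p'$. This modification does not change when the $u_i$ are multiplied by units. Hence the local modifications agree on overlaps, and they are trivial over the generic fiber. The identifications are unique, being the identity on the generic fiber, so they satisfy the cocycle condition. \'Etale descent gives the algebraic space $\widetilde X\to\widehat X$.
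\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1) take $X=\Hilb^d(C/B)$, and for (2) take $X=\Jb^{\theta_1}\times_B\Jb^{\theta_2}$. For (3), apply Theorem \ref{thm:general} to $\Jb^{\theta'}\dashrightarrow\Jb^\theta$ and to its inverse. These maps have the same normalized graph, which is therefore small over both spaces.
\end{proof}

\subsection{The Centers}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
We work at a point $p=(Q_1,\dots,Q_d)$, where $I_e$ is the set of indices $i$ with $Q_i=e$. For $i\in I_e$, let $x_i,y_i$ be the coordinates $x,y$ on the $i$-th factor. The identity $(x-x_i)y_i=-x(y-y_i)$ gives
$$
(x-x_i,\,y-y_i)\cong(x,y_i).
$$
So $u_i=y_i$ and $\bar u_i=x_i$. For distinct $i,j\in I_e$, the same identity shows that the ideal of $\Delta_{ij}$ is isomorphic to $(\bar u_i,u_j)$. Hence, near $p$, there are linear equivalences
$$
\Delta_{ij}\sim\sum_\nu(1-\nu_i)\nu_j\,Z_\nu\sim-\sum_\nu\nu_i\nu_j\,Z_\nu .
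$$
The remaining diagonals are Cartier near $p$.

Let $\nu$ be a vertex of $\Box$, with $Z_\nu$ a branch of $C_{\mathbf v}$, so that $D_{\mathbf v}=D+\dv f(\nu)$. For $\alpha\in\ZZ^V$ and $T=\sum\alpha_vC_v$, we have $T\cdot T=-|\nabla\alpha|^2$, and so
$$
\cE(f(\nu),\alpha)=\tfrac12|f(\nu)|^2-\tfrac12\,T\cdot T+\langle D_{\mathbf v}-\theta,\alpha\rangle .
$$
The minimizer $\alpha(\nu)$ is integral by Lemma \ref{lem:integral}. Therefore
$$
\Phi(\nu)=\tfrac12|f(\nu)|^2-c(\mathbf v)=\tfrac12\sum_{i\in I}\nu_i+\sum_e\sum_{\substack{i,j\in I_e\\ i<j}}\nu_i\nu_j-c(\mathbf v).
$$
It follows that $\Theta$ is $\QQ$-linearly equivalent to $-\sum_\nu\Phi(\nu)Z_\nu$ near $p$.

Only finitely many Abel data occur on $C^d$. Take $N$ divisible enough that, for each of them, $N\Phi$ is integral affine on the cells of $\widehat\Sigma$ and $N$ clears the denominators in this equivalence. Near $p$, the ideal of $N\Theta$ is then isomorphic to the fractional ideal generated by the $\chi^\ell$ with $\ell(\nu)\ge-N\Phi(\nu)$ for all vertices $\nu$. Every such $\ell$ satisfies $\ell\ge-N\Phi$ on all of $\Box$, because the cells of $\widehat\Sigma$ are lattice polytopes. Conversely, the affine function which agrees with $-N\Phi$ on a maximal cell is such an $\ell$, because $\Phi$ is convex. So the minimum of these functions is $-N\Phi$, and the normalized blowup is $Y_{\widehat\Sigma}$. Corollary \ref{cor:graph} gives the first statement.

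Now suppose the components of $C_0$ are smooth. Then each $C_{\mathbf v}$ has at most one branch $Z_\nu$ at $p$. Let $P$ be a thin maximal cell containing $\nu$. The ideal of $Z_\nu$ in $U_P$ is generated by the $\chi^\ell$ with $\ell\ge0$ on $P$ and $\ell(\nu)\ge1$. For a facet $F$ not containing $\nu$, the function $\ell_F$ is one of these. It is the smallest of them on $\conv(\nu,F)$, as one sees on vertices. So the normalized blowup of $Z_\nu$ is given by pulling $\nu$. The second statement now follows from Corollary \ref{cor:coarse} and Lemma \ref{lem:pull}.
\end{proof}

\begin{remark}
The exponents $\pm1$ in Theorem \ref{thm:general} cannot be replaced by arbitrary integers. Let $C_0$ consist of two smooth rational curves meeting at two points, and consider $Q\mapsto L(-2Q)$. Its multidegrees for $Q$ on the two components differ by a twist. So both components map to the same one of the two components of the special fiber of $\Jb^\theta$. An extension $C\to\Jb^\theta$ would be proper and dominant, hence surjective, so none exists. The regular surface $C$ has no non-trivial small modification.
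\end{remark}

\section{Algorithm}
For $X=C^d$, both subdivisions can be computed from the dual graph.

\begin{itemize}
\item Step 1: For a vertex $\nu$ of $\Box$, start with $\alpha=0$. As long as some proper $W$ has $\beta_{f(\nu)+\nabla\alpha}(W)<0$, replace $\alpha$ by $\alpha+1_W$. Each move lowers the energy, so the process stops. After subtracting $\alpha_{v_0}$, the result is $\alpha(\nu)$.

\item Step 2: Compute $\Phi(\nu)=\cE(f(\nu),\alpha(\nu))$ at all vertices. The lower convex hull of these values gives $\widehat\Sigma$. The coefficients of $\Theta$ are $c(\mathbf v)=\frac12|f(\nu)|^2-\Phi(\nu)$.

\item Step 3: On each cell of $\widehat\Sigma$, extend the vectors $\varphi(\nu)$ affinely, and cut along the hyperplanes $\varphi_a-\varphi_b\in\ZZ$. This gives $\widetilde\Sigma$.
\end{itemize}

\section{Example}
Let $\Gamma$ have two vertices $v_0,v_1$ and two edges $e_1,e_2$, both oriented towards $v_1$. Take $d=3$ and the point $p=(e_1,e_1,e_2)$, so that $f=(s_1+s_2,\,s_3)$. Choose $\theta$ with $D(v_1)-\theta(v_1)=-\frac12$. A flow is stable when
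$$
\lfloor h_1\rfloor+\lfloor h_2\rfloor\ge0,\qquad\lceil h_1\rceil+\lceil h_2\rceil\le1 .
$$
Writing $g=s_1+s_2-s_3$, we find
$$
\begin{array}{c|c|c}
\text{cell}&\alpha_{v_1}&h\\ \hline
-1\le g\le0&-s_1-s_2&(0,-g)\\
0\le g\le1&-s_3&(g,0)\\
1\le g\le2&1-s_1-s_2&(1,1-g)
\end{array}
$$
and $2\Phi=s_1+s_2+\max(-g,0,g-1)$. So $\widehat\Sigma$ consists of two unimodular tetrahedra and an octahedron between them. The normalized graph is singular at the point corresponding to the octahedron.

On the octahedron, the distinct coordinates of $\varphi$ are
$$
0,\qquad-s_3,\qquad s_1-s_3,\qquad g .
$$
Their cyclic order changes along $s_1=s_3$ and along $s_1+s_2=1$. These planes cut the octahedron into four tetrahedra around the diagonal from $(1,0,1)$ to $(0,1,0)$. One of them is
$$
0\le s_1-s_3\le g\le1-s_3\le1 .
$$
Its four gaps are $s_1-s_3$, $s_2$, $1-s_1-s_2$ and $s_3$. The corresponding chart of $\widetilde{C^3}$ has coordinates
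$$
z_0=\frac{u_1}{u_3},\qquad z_1=u_2,\qquad z_2=\frac{t}{u_1u_2},\qquad z_3=u_3,
$$
with $z_0z_1z_2z_3=t$. The stable sheaf on this chart is invertible at $e_2$, and is $M(z_0z_1,z_2z_3)$ at $e_1$.

\end{document}
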